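\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{step}{Step}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
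\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\hd}{\mathfrak d}

\begin{document}

\title{Exponential dynamical localization\\ for quantum graphs with a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Laplacians with general local boundary conditions and an alloy-type potential on infinite metric graphs. We prove exponential decay of the averaged eigenfunction correlator, and hence pure point spectrum with an exponentially decaying eigenbasis, from the ground state energy up to an energy above the bottom of the essential spectrum. If the support of the single site measure is an interval, the same holds around every gap of the essential spectrum.

For graphs of growth $\exp(o(\sqrt r))$, in particular of polynomial growth, the first result holds for every non-degenerate, compactly supported single site measure without an atom at the lower end of its support. This condition is also necessary. For H\"older continuous measures every subexponential growth is allowed.

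\medskip\noindent
MSC 2020: 82B44, 81Q10, 81Q35, 47B80

\noindent
Keywords: Anderson localization, dynamical localization, quantum graphs, singular distributions, multiscale analysis
\end{abstract}

\section{Introduction}

A wave in a disordered network may fail to propagate although each wire conducts. For a random Schr\"odinger operator this effect, Anderson localization, has two mathematical expressions: pure point spectrum with exponentially decaying eigenfunctions, and bounds on the spreading of wave packets which are uniform in time. Both are expected near the edges of the spectrum. A random quantum graph is specified by a geometry, by boundary conditions and by a single site measure $\mu$, and we want to find out which properties of these data are needed.

For quantum graphs, localization is known in the following situations, among others:
\begin{enumerate}
\item On radial trees, which reduce to one-dimensional problems \cite{HP,DFS}.
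\item On $\ZZ^d$ with random vertex couplings or random edge lengths \cite{KP1,KP2}.
\item On $\ZZ^d$ with Kirchhoff conditions and a random potential with H\"older continuous $\mu$, at the bottom of the spectrum \cite{EHS,Sa}.
\item On graphs of polynomial growth of degree $d$ with general local boundary conditions, by Schubert \cite[theorem 11.4]{Sch}. There $\mu$ has support $[q_-,q_+]$, a bounded density and a thin tail: $\mu([q_-,q_-+h])\le h^\tau$ for small $h$, with $\tau>\frac{3d}2-1$. The conclusion is pure point spectrum with \emph{polynomially} decaying eigenfunctions in a small interval at the ground state energy. This interval may contain no spectrum.
\end{enumerate}
For the discrete Anderson model on Ahlfors regular graphs with regular $\mu$ see \cite{SWZ}. Arbitrary measures were treated on $\RR^d$ in \cite{BK,GK}; for Bernoulli measures on $\ZZ^d$ see \cite{DS,LZ} and, in all dimensions, \cite{LLZ}. These proofs for singular measures rest on unique continuation, as does the treatment of general band edges on $\RR^d$ in \cite{ST}. In the setting of \cite{Sch} there is no unique continuation, since eigenfunctions may have compact support. Lifshitz tails may fail too, as Dirichlet conditions at all vertices show.

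Our main result, theorem \ref{thm:main}, keeps the boundary conditions of \cite{Sch} and improves the theorem given there in four respects.
\begin{itemize}
\item The decay is exponential, and we obtain dynamical localization with an exponential bound in expectation.
\item The density and the tail assumption are removed. At the bottom of the spectrum we only need that $\mu$ has no atom at $q_-=\min\supp\mu$; it may be purely atomic. For \emph{every} $\mu$ with an atom at $q_-$ the dynamical bound fails on a periodic graph of quadratic growth (theorem \ref{thm:atom}).
\item The localization interval reaches into the essential spectrum, so the statement is never empty. If $\supp\mu$ is an interval, all gap edges are covered as well.
\item Polynomial growth is relaxed to $\exp(o(\sqrt r))$, and to $\exp(o(r))$ if $\mu$ is H\"older continuous.
\end{itemize}
We do not settle the case of measures which are not H\"older continuous on graphs whose growth lies between these two rates.

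The proof has four parts.
\begin{enumerate}
\item[(1)] A Combes-Thomas estimate \cite{CT}, with a weight that varies only on edges whose coupling constant is far from $q_\pm$. Its rate stays positive at the spectral edge.
\item[(2)] A replacement for the Wegner estimate: the expected number of resonances visible in a ball drops by a fixed factor whenever a shell is removed. The idea of removing resonances by fresh randomness in successive annuli is Imbrie's \cite{Im}, who combines it with a weak form of unique continuation on $\ZZ^d$.
\item[(3)] A multiscale analysis at fixed energy with exponentially small failure probability. It uses a hierarchy of singular sets as in \cite{FS}. The comparison of a pruned tree with the total growth of these sets is modelled on the argument of Goemans and Williamson for Steiner trees \cite{GW}.
\item[(4)] A passage from fixed energy to dynamical localization. For such passages based on a Wegner estimate see \cite{Ch}. We use instead a short list of complex energies attached to each ball.
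\end{enumerate}

Sections \ref{sec:model} and \ref{sec:sub} introduce the model and its restrictions, and section \ref{sec:ess} locates the essential spectrum. Parts (1) to (4) are carried out in sections \ref{sec:CT} to \ref{sec:loc}. Section \ref{sec:ex} contains examples and the necessity of the condition on $\mu$. The appendix records the order in which the parameters are chosen.

\bigskip\noindent
\textbf{Notation.} The following symbols are used in several sections.

\smallskip\noindent
\begin{tabular}{lll}
$d$, $B(e,r)$, $b(r)$ & distance of edges, balls, growth & section \ref{sec:graphs}\\
$\Sigma$, $\sigma_1$, $Q_J$ & essential spectra, their infimum, correlator & section \ref{sec:op}\\
$\cD(\Lambda)$, $H_\Lambda$, $W_e$ & local domain, restriction, test vectors & section \ref{sec:sub}\\
$A_r(e)$, $a(e)$ & hard edges near $e$, amplitude & section \ref{sec:CT}\\
$\ell$, $R$, $\theta$, $p$, $\delta_0$ & parameters & appendix \ref{app}
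\end{tabular}

\section{The model}\label{sec:model}

\subsection{Metric graphs}\label{sec:graphs}

Let $\Gamma$ be a connected metric graph with vertex set $V$ and infinite edge set $E$, possibly with loops and multiple edges. An edge $e$ is a copy of $I_e=(0,l(e))$, where $0<u\le l(e)\le U<\infty$. We work in $\bigoplus_e L^2(I_e)$. For $X\subset E$ let $\ind_X$ be the projection onto the functions supported on $X$, and $\|f\|_X=\|\ind_Xf\|$.

Two distinct edges are adjacent if they share a vertex. Let $d$ be the resulting graph distance on $E$, and
\[
B(e,r)=\{x\in E: d(e,x)\le r\},\qquad b(r)=\sup_{e}|B(e,r)|.
\]
We assume $b(1)<\infty$. For integers $r,s$ we have $r<b(r)$ and $b(r+s)\le b(r)b(s)$. The graphs of \cite{Sch} have polynomially bounded $b$.

\subsection{Boundary conditions}

Let $f(v)$ be the vector of the boundary values of $f$ at the vertex $v$, and $f'(v)$ the vector of its derivatives in the direction into the edges. For each $v$ let $P_v$ be an orthogonal projection on the space of these vectors and $L_v$ a self-adjoint operator in $\ker P_v$, with $L_v$ bounded below uniformly in $v$. We set $H_0f=-f''$ on those $f\in\bigoplus_eW^{2,2}(I_e)$ which satisfy
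\begin{equation}\label{eq:bc}
P_vf(v)=0,\qquad L_vf(v)=(1-P_v)f'(v)
\end{equation}
at all vertices. This operator is self-adjoint and bounded below, see \cite{LSV} and \cite[section 2.2]{Sch}.

\subsection{The random operator}\label{sec:op}

Let $\nu$ be a measurable function on $\Gamma$ with $0<c_-\le\nu\le c_+<\infty$. We regard $\omega\in[q_-,q_+]^E$ as a function which is constant on each edge, and put
\[
H(\omega)=H_0+\omega\nu .
\]
For $t\in\RR$ we write $H(t)=H_0+t\nu$. The coupling constants $\omega_e$ are independent with distribution $\mu$.

\begin{ass}\label{ass}
The measure $\mu$ is not a point mass, $\mu((q_-,q_+))=1$, and one of the following holds:
\begin{enumerate}
\item[(A)] $\log b(r)=o(\sqrt r)$;
\item[(B)] $\log b(r)=o(r)$, and $\sup_t\mu([t,t+\ep])=O(\ep^\alpha)$ for some $\alpha>0$.
\end{enumerate}
\end{ass}

This assumption is in force until the end of section \ref{sec:loc}. The points $q_\pm$ need not lie in $\supp\mu$. We put $q_0=\frac12(q_++q_-)$, $\rho=\frac12(q_+-q_-)$ and
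\[
\Sigma=\bigcup_{t\in[q_-,q_+]}\ess(H(t)),\qquad \sigma_1=\inf\Sigma=\inf\ess(H(q_-)).
\]
Test functions on single edges show that $\sigma_1<\infty$.

\begin{defn}
For an open set $J\subset\RR$ and $x,y\in E$ the eigenfunction correlator is
\[
Q_J(x,y)=\sup\{\|\ind_x\varphi(H(\omega))\ind_y\|:\ \varphi\text{ Borel},\ |\varphi|\le\ind_J\}.
\]
\end{defn}

The total variation of a complex measure on $J$ can be computed with a countable family of functions in $C_c(J)$. So the supremum may be restricted to such a family, and $Q_J(x,y)$ is measurable.

From now on a bounded interval $I$ is fixed, and all energies have distance at most $2$ from $I$. Constants $c,C>0$ may change from line to line and depend only on $I$, $u$, $U$, $b(1)$, $c_\pm$, $q_\pm$ and $\mu$. Constants $C_*$ may also depend on the function $b$, and on the scale $\ell$ and the set $K$ introduced below.

\section{Induced subgraphs}\label{sec:sub}

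Let $\Lambda\subset E$ be finite. A vertex is an inner vertex of $\Lambda$ if all its edges belong to $\Lambda$. Let $\cD(\Lambda)$ consist of those $f\in\bigoplus_{e\in\Lambda}W^{2,2}(I_e)$ which satisfy \eqref{eq:bc} at the inner vertices. For such $f$ we write $Hf=-f''+\omega\nu f$. Dirichlet conditions at the remaining vertices define a self-adjoint operator $H_\Lambda$ with resolvent $G_\Lambda(z)$. Its spectrum is discrete, and it has at most $C|\Lambda|$ eigenvalues below $\sup I+2$, see \cite[section 7]{Sch}.

On each edge $\|f'\|_e\le C(\|f\|_e+\|f''\|_e)$, and therefore
\begin{equation}\label{eq:der}
\|f'\|_e\le C\big(\|f\|_e+\|(H-z)f\|_e\big).
\end{equation}
Divide $I_e$ into a large fixed number of equal intervals, and let $W_e$ be the set of their normalized indicator functions. By \eqref{eq:der} and the Poincar\'e inequality,
\begin{equation}\label{eq:test}
|W_e|\le C,\qquad \|f\|_e^2\le2\sum_{w\in W_e}|\langle w,f\rangle|^2\quad\text{if }(H-z)f=0\text{ on }e .
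\end{equation}

A bounded function $\chi:V\to\RR$ is always extended to the edges by interpolating between its two end values with a fixed smooth monotone profile which is constant near both ends. Multiplication by $\chi$ preserves \eqref{eq:bc}. In particular $\chi f\in\dom(H_0)\cap\dom(H_\Lambda)$ if $f\in\cD(\Lambda)$ and $\chi$ vanishes at all vertices other than inner vertices of $\Lambda$. On an edge $e$ with ends $v,v'$ the commutator $[H,\chi]f=-2\chi'f'-\chi''f$ satisfies
\begin{equation}\label{eq:comm}
\|[H,\chi]f\|_e\le C|\chi(v)-\chi(v')|\,\big(\|f\|_e+\|(H-z)f\|_e\big).
\end{equation}
Taking for $\chi$ indicator functions of growing finite sets, we see that the compactly supported functions in $\dom(H_0)$ form a core.

\section{Growth and essential spectrum}\label{sec:ess}

We first express the condition $\lambda_0\notin\Sigma$ by an inequality.

\begin{lem}\label{lem:gap}
Let $\lambda_0\in\RR\setminus\Sigma$ and $T=\nu^{-1/2}(H(q_0)-\lambda_0)\nu^{-1/2}$. Then $\lambda_0\notin\ess(H(\omega))$ for all $\omega$, and there is a finite set $K\subset E$ such that
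\[
\|Tg\|\ge\rho\|g\|\qquad\text{for all }g\in\dom(T)\text{ which vanish on }K .
\]
\end{lem}

\begin{proof}
The operator $T$ is self-adjoint, and $T+s=\nu^{-1/2}(H(q_0+s)-\lambda_0)\nu^{-1/2}$ is Fredholm for $|s|\le\rho$. So the spectral projection of $T$ onto a neighborhood of $[-\rho,\rho]$ has finite rank. Hence $\liminf\|Tg_n\|>\rho$ for every normalized sequence in $\dom(T)$ which tends weakly to zero. If either assertion failed, there would be such a sequence with $\limsup\|Tg_n\|\le\rho$.
\end{proof}

Although the model is not ergodic, subexponential growth allows us to locate its essential spectrum.

\begin{prop}\label{prop:ess}
Almost surely
\[
\bigcup_{t\in\supp\mu}\ess(H(t))\subset\ess(H(\omega))\subset\Sigma .
\]
Thus almost surely $\inf\ess(H(\omega))=\sigma_1$ if $q_-\in\supp\mu$, and $\ess(H(\omega))=\Sigma$ if $\supp\mu=[q_-,q_+]$.
\end{prop}

\begin{proof}
Only the first inclusion is left. By separability it suffices to treat one $t\in\supp\mu$ and one $\lambda\in\ess(H(t))$, and we may suppose $\lambda\in I$. Given $\ep>0$, choose an integer $r\ge1$ with $b(r)\le(1+\ep)^r$. Let $X\subset E$ be finite. By \eqref{eq:der} a singular Weyl sequence tends to zero in norm on each edge. So it has a member $f$ such that, with $g=(H(t)-\lambda)f$,
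\[
\|f\|=1,\qquad\sum_{x\in E}\|g\|^2_{B(x,r)}\le\ep,\qquad\sum_{x\in X}\|f\|^2_{B(x,r)}\le\tfrac12 .
\]
The sums $M_j=\sum_x\|f\|_{B(x,j)}^2$ lie in $[1,b(j)]$, so $M_{j+1}\le(1+\ep)M_j$ for some $j<r$. By averaging there is $x\notin X$ with $\|f\|_{B(x,j)}>0$ and
\[
\|f\|^2_{B(x,j+1)\setminus B(x,j)}+\|g\|^2_{B(x,r)}\le4\ep\|f\|^2_{B(x,j)} .
\]
Let $\chi$ be the indicator function of the ends of the edges in $B(x,j)$. Then $\chi f$ is supported in $B(x,r)$, and $\|(H(t)-\lambda)\chi f\|\le C\sqrt\ep\|\chi f\|$ by \eqref{eq:comm}.

As $X$ was arbitrary, infinitely many disjoint balls of radius $r$ carry such a function. Almost surely $|\omega-t|\le\sqrt\ep$ on infinitely many of them. Hence $\dist(\lambda,\ess(H(\omega)))\le C\sqrt\ep$.
\end{proof}

\section{Combes-Thomas estimate}\label{sec:CT}

We fix $\lambda_0\in I\setminus\Sigma$ and a set $K$ as in lemma \ref{lem:gap}. Let $\mu_h$ be $\mu$ conditioned on $[q_-+h,q_+-h]$. We fix $h>0$ so small that this interval has measure at least $1-(4b(1))^{-2}$ and that $\mu_h$ is not a point mass. Then there is $\eta>0$ with
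\begin{equation}\label{eq:eta}
\mu_h\{t:|t-s|\ge\eta\}\ge\eta\qquad\text{for all }s\in\RR .
\end{equation}
Let $\ell$ be a large integer and $R=10\ell$. Since $\mu$ has no atoms at $q_\pm$, we can choose $h'\in(0,h]$, $h'\le1$, with
\begin{equation}\label{eq:hprime}
b(R)\big(1-\mu([q_-+h',q_+-h'])\big)\le2^{-10\ell}.
\end{equation}
We have no lower bound on $h'$. It is therefore essential that $c$ and $C$ do not depend on $\ell$ or $h'$.

\begin{defn}
An edge $e$ is \emph{hard} if $e\notin K$ and $|\omega_e-q_0|\le\rho-h$. It is \emph{critical} if $e\in K$ or $|\omega_e-q_0|>\rho-h'$. It is \emph{good} if $B(e,R)$ contains no critical edge, and every self-avoiding path of $R-1$ edges which starts at an end of $e$ contains more than $4\ell$ hard edges. Otherwise it is \emph{bad}.

Let $\hd_e(v)$ be the least number of hard edges on a path from an end of $e$ to the vertex $v$. Let $A_r(e)$ be the set of hard edges both of whose ends satisfy $\hd_e\le r$.
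\end{defn}

If $e$ is hard, then $e\in A_0(e)$. If $e$ is good, then all vertices with $\hd_e\le4\ell$ are inner vertices of $B(e,R)$.

We need a resolvent which agrees locally with that of $H(\omega)$ but has no resonances. By a theorem of Krein \cite{Kr}, a closed, densely defined symmetric operator $T_0$ with $\|T_0g\|\ge\rho\|g\|$ has a self-adjoint extension satisfying the same inequality. Let $\hat T$ be such an extension, in $\bigoplus_{e\notin K}L^2(I_e)$, of the restriction $T_0$ of $T$ to the functions vanishing on $K$.

For a good edge $e$ let $\hat\omega=\omega$ on $B(e,R)$ and $\hat\omega=q_0$ elsewhere. From now on
\[
|z-\lambda_0|\le\delta_0:=c_0h'^2,
\]
where $c_0\le\frac12\min\{1,c_-\}$ is a small constant fixed in the next proof. The function $S=\hat\omega-q_0+(\lambda_0-z)/\nu$ satisfies $|S|\le\rho-h'/2$. Hence
\[
\hat G=\nu^{-1/2}(\hat T+S)^{-1}\nu^{-1/2}
\]
exists, and $\|\hat G\|\le C/h'$. Clearly $\hat G(H-z)f=f$ for $f\in\dom(H_0)$ supported in $B(e,R)$. Since $\hat T\subset T_0^*$, testing against functions supported inside an edge or near a vertex shows that $\hat Gg\in\cD(B(e,R))$ and $(H-z)\hat Gg=g$ on $B(e,R)$.

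\begin{lem}\label{lem:ref}
Let $e$ be good and let $X$ be the set of hard edges in $B(e,R)$.
\begin{enumerate}
\item $\|\ind_X\hat G\ind_X\|\le C$.
\item If $y\in X$, $|\omega_y-t-q_0|\le\rho-h$ and $f\in L^2(I_y)$, then $|\langle\nu f,f-t\hat G\nu f\rangle|\ge c\|f\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $k=(\hat T+S)g$ be supported in $X$. We have $|S|\le\rho$ everywhere, and $|S|^2\le(\rho-h/2)^2\le\rho^2-\rho h/2$ on $X$. Expanding the right side of $\rho^2\|g\|^2\le\|k-Sg\|^2$ gives
\[
\tfrac12\rho h\|g\|_X^2\le\|k\|^2+2\rho\|k\|\,\|g\|_X ,
\]
so $\|g\|_X\le C\|k\|$.

2. Let first $z=\lambda_0$. For $s$ between $0$ and $t$ let $M_s$ be the self-adjoint operator $\ind_y\nu^{1/2}\hat G\nu^{1/2}\ind_y$, formed with $\omega_y-s$ in place of $\omega_y$. By the resolvent identity $(1-sM_0)^{-1}=1+sM_s$, and this has norm at most $C$ by part 1. So the spectrum of $1-sM_0$ does not enter $(-1/C,1/C)$ while $s$ moves from $0$ to $t$. Therefore $1-tM_0\ge1/C$, which is the assertion. Replacing $\lambda_0$ by $z$ changes $\hat G$ by at most $C\delta_0/h'^2=Cc_0$, and we choose $c_0$ small enough to retain half of the lower bound.
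\end{proof}

\begin{thm}\label{thm:CT}
There is a constant $m>0$, independent of $\ell$, with the following property. Let $e$ be good, let $f\in\cD(B(e,R))$, and suppose that $g=(H-z)f$ is supported on hard edges. Then for integers $0\le r<s\le4\ell$
\[
\|f\|_{A_r(e)}\le C\big(\|g\|_{A_s(e)}+\ee^{-m(s-r)}\|f\|_{A_s(e)}\big).
\]
\end{thm}

\begin{proof}
Let $m\le1$, $A=A_s(e)$, $\beta=\ee^{-m(s-r)}$ and $\chi(v)=(\ee^{-m(\hd_e(v)-r)_+}-\beta)_+$. Then $\chi$ is constant on every edge which is not hard, and vanishes on hard edges outside $A$. So $\chi f\in\dom(H_0)$, and $(H-z)\chi f=\chi g+[H,\chi]f$ is supported in $A$. On each edge the end values of $\chi$ differ by at most $2m(\min\chi+\beta)$, the minimum being taken over that edge. Lemma \ref{lem:ref} and \eqref{eq:comm} give
\[
\|\chi f\|_A\le C\|g\|_A+Cm\big(\|\chi f\|_A+\beta\|f\|_A\big).
\]
Choose $m$ with $Cm\le\frac12$, and use $\chi\ge1-\ee^{-m}$ on $A_r(e)$.
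\end{proof}

The \emph{amplitude} of a function $f$ is $a(x)=\|f\|_x$ on hard edges $x$, and $a(x)=0$ on the other edges and wherever $f$ is not defined. Put $\theta=\ee^{-m\ell/2}$. For large $\ell$ the case $r=3\ell$, $s=4\ell$ of the theorem gives, with a constant $C_0\ge1$,
\begin{equation}\label{eq:up}
\|f\|_{A_{3\ell}(e)}\le C_0\|g\|+\tfrac12\theta\max_{B(e,R)}a .
\end{equation}

\section{Initial length scale and a substitute for the Wegner estimate}\label{sec:weg}

Let $p=b(R)^{-25000}$. By subexponential growth $p\ge\max\{\theta,\ee^{-\ell}\}$ for large $\ell$.

\begin{lem}[Initial length scale estimate]\label{lem:init}
If $B(e,R)\cap K=\varnothing$, then $e$ is bad with probability at most $p$.
\end{lem}

\begin{proof}
There are at most $2b(1)^R$ paths to consider. A path with at most $4\ell$ hard edges has at least $5\ell$ other edges, which has probability at most $2^R(4b(1))^{-10\ell}$. Together with \eqref{eq:hprime} we obtain the bound $3\cdot2^{-10\ell}\le\ee^{-\ell}$.
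\end{proof}

In the rest of this section we condition on the set of hard edges and on the coupling constants of all other edges. The coupling constants of the hard edges are then independent with distribution $\mu_h$. We assume $\im z>0$ and call $A_\ell(e)$ the \emph{block} of $e$.

\begin{thm}\label{thm:block}
Let $\ell$ be large, let $e$ be good and hard, and let $\Lambda\supset B(e,R)$ be finite. Let $X\subset\Lambda$ be a set of hard edges disjoint from the block of $e$, and $G=(H_\Lambda-\ii\ind_X-z)^{-1}$. Then, for any fixed coupling constants outside the block,
\[
\PP\{\|\ind_eG\ind_e\|\ge\theta^{-1}\}\le p .
\]
\end{thm}

\begin{proof}
We have $\im G=G(\im z+\ind_X)G^*\ge0$. The Cauchy-Schwarz inequality for this operator gives
\begin{equation}\label{eq:diss}
|\langle g,Gg'\rangle|\le|\langle Gg,g'\rangle|+2|\langle g,Gg\rangle|^{1/2}|\langle g',Gg'\rangle|^{1/2}.
\end{equation}

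\emph{Case (B).} We vary only $t=\omega_e$ and write $G_t$. For each $t$ in the event choose $g_t\in L^2(I_e)$ with $\|g_t\|\le\theta$ such that $f_t=\ind_eG_tg_t$ has norm one. For two such values, $g=g_t+(t'-t)\nu f_t$ satisfies $G_{t'}g=G_tg_t$. Applying \eqref{eq:diss} to $G_{t'}$, $g$ and $g_{t'}$, we find
\[
|t-t'|\,|\langle\nu f_t,f_{t'}\rangle|\le C\theta^{1/2}.
\]
By \eqref{eq:der}, $\|f_t'\|_e\le C$. So the $f_t$ can be sorted into $C$ classes of diameter at most $c_-/(2c_+)$ in $L^2(I_e)$. Within a class $|\langle\nu f_t,f_{t'}\rangle|\ge c_-/2$. Hence the event is covered by $C$ intervals of length $C\theta^{1/2}$, and its probability is at most $C\theta^{\alpha/2}\le p$.

\emph{Case (A).} For $0\le r\le\ell$ put $A_r=A_r(e)$ and $Y_r=\ind_{A_r}(G-\hat G)\ind_{A_r}$. Let $n_r(s)$ be the number of singular values of $Y_r$ larger than $s$. We use two thresholds, a small constant $\ep$ and $\kappa=C'b(R)^2$ with a large constant $C'$.

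If $f=(G-\hat G)\ind_{A_r}g$, then on $B(e,R)$ the function $(H-z)f$ is supported in $X$. So $\ind_yY_r$ has rank at most two for each edge $y$, and $n_r(s)\le2b(R)$. Moreover theorem \ref{thm:CT} gives $\|f\|_{A_r}\le C\ee^{-mj}\|f\|_{A_{r+j}}$ for $r+j\le\ell$. By the min-max principle there is a positive integer $j\le C\log b(R)$ with
\begin{equation}\label{eq:shell}
n_r(\ep)\le n_{r+j}(\kappa)\qquad\text{whenever }r+j\le\ell .
\end{equation}
We claim that
\begin{equation}\label{eq:half}
\EE\,n_r(\kappa)\le(1-c)\,\EE\,n_r(\ep).
\end{equation}

Write $Y=Y_r$. Let $P$ and $\tilde P$ be the spectral projections of $(YY^*)^{1/2}$ for $(\kappa,\infty)$ and $(\ep,\kappa]$. Let $\omega'$ arise from $\omega$ by adding $t$ to the coupling constant of one edge $y\in A_r$, where $|t|\ge\eta$ and $y$ stays hard. Primes on operators refer to $\omega'$.

A unit vector $\phi$ in the range of $P$ has the form $Yg_0$, with $g_0$ supported in $A_r$ and $\|g_0\|\le\kappa^{-1}$. By lemma \ref{lem:ref}, $f=\ind_{A_r}Gg_0$ satisfies $\|f-\phi\|\le C/\kappa$. Put $g=g_0+t\nu\ind_yf$. Then $G'g=Gg_0$, so that
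\[
Y'g=f-\ind_{A_r}\hat G'g,\qquad\|Y'g\|\le C,\qquad\|g-t\nu\ind_y\phi\|\le C/\kappa .
\]
Part 2 of lemma \ref{lem:ref}, applied to $\omega'$, yields
\begin{equation}\label{eq:low}
|\langle g,Y'g\rangle|\ge c\|\phi\|_y^2-C/\kappa .
\end{equation}

On the other hand, a unit vector in the range of $P'$ lies within $C/\kappa$ of $\ind_{A_r}G'g_1$, for some $g_1$ supported in $A_r$ with $\|g_1\|\le\kappa^{-1}$. By \eqref{eq:diss}, $|\langle g,G'g_1\rangle|\le C\kappa^{-1/2}$. Hence $\|P'g\|\le C\kappa^{-1/2}$. We split $Y'g$ by means of $P'$, $\tilde P'$ and $1-P'-\tilde P'$. Since $\|(1-P'-\tilde P')Y'\|\le\ep$, we get
\[
|\langle g,Y'g\rangle|\le C\kappa^{-1/2}+C\|\tilde P'\ind_y\|\,\|\phi\|_y+C\ep\|\phi\|_y^2 .
\]
For small $\ep$, comparison with \eqref{eq:low} gives $\|\phi\|_y^2\le C\|\tilde P'\ind_y\|^2+C\kappa^{-1/2}$. As $\ind_yP$ has rank at most two, it follows that
\[
\Tr(\ind_yP)\le C\Tr(\ind_y\tilde P')+C\kappa^{-1/2}\Tr P ,
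\]
which is also true if $P=0$.

Now let $\omega'_y$ be an independent copy of $\omega_y$. Then $\omega'$ has the same distribution as $\omega$. Given $\omega$, we have $|t|\ge\eta$ with probability at least $\eta$, by \eqref{eq:eta}. Taking expectations and summing over $y\in A_r$, we obtain
\[
\EE\,n_r(\kappa)\le C\big(\EE\,n_r(\ep)-\EE\,n_r(\kappa)\big)+Cb(R)\kappa^{-1/2}\,\EE\,n_r(\kappa).
\]
For large $C'$ the last term is absorbed by the left side, and \eqref{eq:half} follows.

For large $\ell$ the event in the theorem implies $n_0(\kappa)\ge1$. By \eqref{eq:shell} and \eqref{eq:half} its probability is at most $2b(R)(1-c)^{\lfloor\ell/j\rfloor}$. This is at most $p$ for large $\ell$, because $(\log b(R))^2=o(\ell)$.
\end{proof}

This is the only place where (A) and (B) are distinguished in the proof of dynamical localization. We next multiply the estimates for several blocks. Events defined by the existence of a function are projections of Borel sets, and so they are measurable for the completed measures.

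\begin{defn}
A function $f$ \emph{ascends} along hard edges $e_1,\dots,e_n$ if $a(e_1)>0$ and
\[
\|f\|_{A_{3\ell}(e_j)}\le\theta\,a(e_{j+1})\qquad\text{for }j<n .
\]
Let $\Lambda$ be finite, let $X\subset\Lambda$ consist of hard edges, and let $N\ge1$. A sequence of good hard edges $e_1,\dots,e_n$, with $B(e_j,R)\subset\Lambda$ and with blocks disjoint from $X$, is \emph{$(\Lambda,X,N)$-resonant} if there is $f\in\dom(H_\Lambda)$ ascending along it such that $g=(H-z)f$ is supported in $X$ and $\|g\|+\|f\|_X\le Na(e_1)$.
\end{defn}

Along an ascent $a(e_j)\le\theta a(e_{j+1})$, and $e_k\notin A_{3\ell}(e_j)$ for $k>j$. So the blocks are pairwise disjoint, since a common edge would force $e_k\in A_{2\ell+1}(e_j)$.

\begin{cor}\label{cor:chain}
For any fixed coupling constants outside its blocks, a given sequence of length $n$ is $(\Lambda,X,N)$-resonant with probability at most $Np^{n-2}$.
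\end{cor}

\begin{proof}
We may assume that the blocks are disjoint. Let $X_j$ be the union of $X$ and the first $j-1$ blocks. Let $G_j=(H_\Lambda-\ii\ind_{X_j}-z)^{-1}$, where the coupling constants on these $j-1$ blocks are replaced by $q_0$.

Suppose that $f$ is as in the definition and that $N\theta^{j-1}\le\theta$. Then $G_j^{-1}f$ is supported in $X_j$, and
\[
\|G_j^{-1}f\|\le Na(e_1)+C\sum_{k<j}\theta a(e_{k+1})\le C\theta a(e_j).
\]
Since $\im G_j\ge G_j\ind_{X_j}G_j^*$, we conclude that
\[
\|\ind_{e_j}G_j\ind_{e_j}\|\ge\|\ind_{e_j}G_j\ind_{X_j}\|^2\ge(C\theta)^{-2}\ge\theta^{-1}.
\]
The event $\|\ind_{e_j}G_j\ind_{e_j}\|\ge\theta^{-1}$ does not involve the first $j-1$ blocks. Integrating over the blocks in increasing order, we get a factor $p$ from theorem \ref{thm:block} for each such $j$. At most $2+\log N/\log\theta^{-1}$ indices are excluded, and $p\ge\theta$ gives the assertion.
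\end{proof}

\section{Multiscale analysis}\label{sec:msa}

The scale $\ell$ is now fixed. For singular $\mu$ a given energy may be an eigenvalue of $H_\Lambda$ with probability close to one, so we cannot bound the norm of the resolvent. We control it only on a random set of edges which surrounds the center of a ball.

\begin{thm}\label{thm:msa}
Let $\gamma=1/(600R)$, $|z-\lambda_0|\le\delta_0$ and $\im z>0$. Let $B=B(y,L)$ be contained in a finite set $\Lambda$, and fix the coupling constants outside $B$. With probability at least $1-C_*\ee^{-\gamma L}$ there is $\chi:V\to\{0,1\}$, equal to one at the ends of $y$ and supported on inner vertices of $B$, such that
\[
\|\ind_xG_B(z)\ind_x\|\le C,\qquad\|\ind_x(G_\Lambda(z)-G_B(z))\ind_x\|\le C\ee^{-\gamma L}
\]
for every edge $x$ on which $\chi$ is not constant.
\end{thm}

The proof occupies the rest of this section. We surround the bad edges by cells, which grow until they no longer interrupt an ascent. Steps \ref{s1} and \ref{s2} show that a cell continues to grow only if it contains a resonant sequence. Steps \ref{s3} and \ref{s4} deduce that the cells remain small, and step \ref{s5} estimates the resolvents.

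We may assume that $L$ is large. For the construction of the cells we replace the coupling constants outside $B$ by independent variables with distribution $\mu_h$. Then there are finitely many bad edges, and lemma \ref{lem:init} remains true. The operator $H_\Lambda$ keeps the original coupling constants.

Two distinct edges are \emph{linked} if their distance is at most $3R$. This defines a graph with point set $E$, the \emph{link graph}. The \emph{cells} of a finite set $F\subset E$ are its components in the link graph. Let $d_F$ be the distance in the link graph after each cell has been collapsed to a point. An edge $e$ is \emph{free} with respect to $F$ if $B(e,R)\cap F=\varnothing$. For finite $D\subset E$ put $\partial_rD=\{e\in D:d(e,E\setminus D)\le r\}$. We call $D$ \emph{sealed} if
\[
\max_{\partial_{2R}D}a\le\max_{\partial_RD}a\qquad\text{for every }f\in\cD(D)\text{ with }(H-z)f=0 .
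\]

Let $t_k=4^{k+1}$. Choose, by a fixed rule, a maximal set $F_0$ of pairwise unlinked bad edges. Its elements are the cells of \emph{level} $0$, and all of them are \emph{active}. Given $F_{k-1}$ and its active cells, let
\[
F_k=F_{k-1}\cup\{e:\ d_{F_{k-1}}(e,D)\le t_k\text{ for an active cell }D\text{ of }F_{k-1}\}.
\]
A cell of $F_k$ which contains an active cell of $F_{k-1}$ has level $k$. It is inactive if it is sealed, and active otherwise. In it we choose a uniformly distributed edge, its \emph{mark}, independently of everything else. The other cells of $F_k$ are inactive cells of $F_{k-1}$; they stay inactive and keep their level.

Every bad edge lies within $3R$ of $F_0$, and $F_1$ contains the $48R$-neighborhood of $F_0$. Hence
\begin{equation}\label{eq:goodrim}
\text{for $k\ge1$ every edge within distance $2R$ of $E\setminus F_k$ is good.}
\end{equation}

\begin{step}\label{s1}
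Let $F=F_k$, let $D$ be finite and $f\in\cD(D)$. Let $e$ be an edge with $a(e)>0$ and $d(e,E\setminus F)\le2R$, at $d_F$-distance at least $2$ from all active cells of $F$. Assume:
\begin{itemize}
\item $g=(H-z)f$ is supported on free hard edges, and $2C_0\|g\|\le a(e)$;
\item if $a(e')\ge a(e)$ and $d_F(e,e')\le2$, then $D$ contains $B(e',R)$ and all cells meeting this ball.
\end{itemize}
Then there is a free hard edge $e^+$ with $d_F(e,e^+)\le2$ and $a(e)\le\theta a(e^+)$. If $e$ is free, then it is good and $\|f\|_{A_{3\ell}(e)}\le\theta a(e^+)$.
\end{step}

\begin{proof}
For a good edge $e'$ as in the second assumption, the source term in \eqref{eq:up} can be absorbed. Thus
\begin{equation}\label{eq:up2}
a(e')\le\|f\|_{A_{3\ell}(e')}\le\theta\max_{B(e',R)}a .
\end{equation}
If $e$ is free, then it is good: by \eqref{eq:goodrim} for $k\ge1$, and by the maximality of $F_0$ for $k=0$. In this case let $e_1$ maximize $a$ on $B(e,R)$. If $e_1$ is free, we take $e^+=e_1$. If $e$ is not free, we put $e_1=e$.

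It remains to treat the case that $e_1$ lies within distance $R$ of a cell $D'$. Then $d_F(e,D')\le1$. So $D'$ is inactive, hence sealed, and $k\ge1$. The edge $e_1$ belongs to
\[
\mathcal R=\{x: d(x,D')\le R,\ d(x,E\setminus D')\le2R\}.
\]
Since $D'$ is sealed, the maximum of $a$ on $\mathcal R$ is attained at an edge $e_2$ with $d(e_2,E\setminus D')\le R$. This edge is good by \eqref{eq:goodrim}. Now \eqref{eq:up2} provides $e^+\in B(e_2,R)$ with $\theta a(e^+)\ge a(e_2)\ge a(e_1)$. In particular $e^+\notin\mathcal R$, which forces $R<d(e^+,D')\le2R$. Distinct cells are more than $3R$ apart, so $e^+$ is free, and $d_F(e,e^+)\le2$.
\end{proof}

An \emph{$F$-chain} is a sequence of distinct free hard edges in which two members have $d_F$-distance at most $2$ exactly if they are consecutive. It is determined up to reversal by the set of its members. Joining consecutive members by geodesics gives a self-avoiding path in the collapsed link graph.

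A sequence of free edges obtained by iterating step \ref{s1} can be \emph{thinned} to an $F$-chain with the same first and last member: always pass to the last edge within $d_F$-distance $2$ of the current one. The function $f$ ascends along this chain.

\begin{step}\label{s2}
Let $D$ be an active cell of level $k\ge1$, and let $X_D$ be the set of hard edges in $\partial_RD$. Then $D$ contains a $(D,X_D,|D|)$-resonant $F_{k-1}$-chain of length $t_k/4+2$.
\end{step}

\begin{proof}
Let $F=F_{k-1}$. As $D$ is not sealed, there are a solution $f\in\cD(D)$ and $e_0\in\partial_{2R}D$ with
\[
\max_{\partial_RD}a<\max_{\partial_{2R}D}a=a(e_0)=1 .
\]
The edge $e_0$ lies within $2R$ of an edge outside $F_k$. So its $d_F$-distance from the active cells of $F$ is at least $t_k$. Every edge with $a\ge1$ has its $R$-ball in $D$, and every cell of $F$ which meets $D$ lies in $D$. We can therefore iterate step \ref{s1} from $e_0$ until we come within $d_F$-distance $1$ of an active cell of $F$. This does happen, since $a$ increases and $D$ is finite.

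Omit $e_0$ and thin the sequence. The resulting chain has at least $(t_k-3)/2+1\ge t_k/4+3$ members. We keep the first $t_k/4+2$. They are good. They have $a>1$, so their $R$-balls lie in $D\setminus\partial_RD$.

Let $\chi(v)=0$ if $v$ is joined to an end of an edge outside $D$ by a path without hard edges, and $\chi(v)=1$ otherwise. Then $\chi f\in\dom(H_D)$, and $\chi$ varies only on hard edges. Suppose that $\chi$ vanishes at an end of $x\in D$. Follow such a path to the first vertex belonging to an edge $e\notin D$. Then $e\notin F_k$, so $e$ is good, and hence $x\in B(e,R)$. This shows that $\chi=1$ on $D\setminus\partial_RD$.

Consequently $\chi f$ ascends along the chain, $g=(H-z)\chi f$ is supported in $X_D$, and $\|g\|+\|\chi f\|_{X_D}\le C|D|^{1/2}\le|D|$. The last inequality holds because $|D|\ge R$.
\end{proof}

For each active cell of positive level we select one such chain. A \emph{witness} is a finite family $\cW$ of cells in which every inactive member of level $k$ contains an active member of level $k-1$. Let $t(\cW)$ be the sum over its members of the weights $t_k$, where $k$ is the level of the member. The active members contribute at least $t(\cW)/5$ to this sum.

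A tree $\mathcal T$ in the link graph \emph{covers} $\cW$ if it contains the members of level $0$, and the mark and the chain of each active member of positive level. We write $|\mathcal T|$ for its number of links.

\begin{step}\label{s3}
Let $D$ be a cell of level $k$ and $\varnothing\ne Z\subset D$. There are a witness $\cW\ni D$, consisting of subsets of $D$, and a tree $\mathcal T\supset Z$ covering it, such that
\[
|\mathcal T|\le4t_k(|Z|-6)+32\,t(\cW).
\]
\end{step}

\begin{proof}
For $k=0$ take $\cW=\{D\}$ and a tree without links. Let $k\ge1$ and collapse the cells of $F_{k-1}$. Then $D$ becomes a connected graph containing $M\ge1$ active cells, and each of its points is within distance $t_k+1$ of one of them. So these $M$ points can be connected by $M-1$ paths of length at most $2t_k+3\le3t_k$.

Let $Z^+$ be $Z$ together with the mark of $D$. Attach each point of $Z^+$ by a path of length at most $2t_k$. If $D$ is active, add the self-avoiding path through its chain, which has length at most $t_k$, and attach it in the same way. Altogether we have used at most $t_k(3M+2|Z|+2)$ links.

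Take a spanning tree which contains the path through the chain. Successively delete all leaves other than the $M$ active cells, the points of $Z^+$ and the two ends of the chain. The remaining tree has at most $M+|Z|+3$ leaves. Its degrees therefore satisfy $\sum(\deg-2)_+\le M+|Z|+1$.

For each collapsed cell $D'$ on this tree let $k'$ be its level. Let $Z'\subset D'$ consist of $Z^+\cap D'$ and the ends in $D'$ of the links of the tree. Then $\sum(|Z'|-2)_+\le M+2|Z|+2$. We have $4t_{k'}\le t_k$, with equality for the $M$ active cells. Hence
\[
\sum_{D'}4t_{k'}(|Z'|-6)\le t_k(M+2|Z|+2)-4t_kM .
\]
Apply the induction hypothesis to all pairs $(D',Z')$. The resulting witnesses are disjoint, and together with $D$ they form $\cW$. Insert the resulting trees in place of the collapsed cells. This gives a connected graph with at most
\[
t_k(4|Z|+4)+32\,(t(\cW)-t_k)
\]
links, and a spanning tree of it has the required properties.
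\end{proof}

Let $k^*$ be the least integer with $t_{k^*}\ge L$. From now on $F=F_{k^*}$ and $n=\lfloor L/(300R)\rfloor$. Consider a self-avoiding path with $j$ links from $x$ to $x'$ in the collapsed link graph. Apply step \ref{s3}, with $|Z|\le2$, to each cell on it. We obtain a possibly empty witness $\cW$ and a tree covering it, which contains $x$, $x'$ and all uncollapsed points of the path, with
\begin{equation}\label{eq:tree}
|\mathcal T|\le j+32\,t(\cW).
\end{equation}

\begin{step}\label{s4}
With probability at least $1-C_*b(L)^2\ee^{-n}$ both of the following hold.
\begin{enumerate}
\item[(i)] If $x\in B$ and $d_F(x,x')<5n$, then $d(x,x')<L/10$.
\item[(ii)] No $F$-chain of length $n$, whose members have their $R$-balls in $B$, is $(\Lambda',\{x\},2)$-resonant for a hard edge $x\in B$ and $\Lambda'\in\{B,\Lambda\}$.
\end{enumerate}
\end{step}

\begin{proof}
If (i) fails, apply \eqref{eq:tree} to a geodesic from $x$ to $x'$. Then $N=|\mathcal T|$ satisfies $10n\le N\le5n+32t(\cW)$. If (ii) fails, apply it to the path through the resonant chain. Then $n-1\le N\le2n+32t(\cW)$.

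We record the following subsets of $\mathcal T$: the set $X_0$ of members of $\cW$ of level $0$; for $k\ge1$ the set $X_k$ of marks of the active members of level $k$; and the union $Y$ of the chains of the active members, including in case (ii) the additional chain. Put $s=\frac14\sum_kt_k|X_k|$ in case (i), and add $n$ to this in case (ii). In both cases $s\ge N/1280$.

Now fix the sets $Y$ and $X_k$. We bound the probability that they arise in this way. The $R$-balls around the elements of $F_0$ are disjoint, and at most $|K|$ of them meet $K$. By lemma \ref{lem:init}, the event $X_0\subset F_0$ has probability at most $p^{|X_0|-|K|}$.

Next condition on the set of hard edges, on the coupling constants of all edges which are not hard or lie in $F_{k-1}$, and on the marks of level less than $k$. This determines $F_k$ and the cells of level $k$. The hard coupling constants outside $F_{k-1}$ are still independent with distribution $\mu_h$. The elements of $X_k$ must be the marks of distinct cells $D$ of level $k$. For each of these, $Y\cap(D\setminus F_{k-1})$ must be the set of members of a chain as in step \ref{s2}. Indeed, the sets $D\setminus F_{k-1}$ are disjoint for different cells and levels, and the additional chain avoids $F$. By corollary \ref{cor:chain}, these two conditions on $D$ have conditional probability at most
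\[
|D|^{-1}\cdot2|D|p^{t_k/4}=2p^{t_k/4},
\]
where the factor $2$ accounts for reversal. They involve only the mark of $D$ and the coupling constants in $D$. So they are conditionally independent for different $D$, and they are determined by the data on which we condition at level $k+1$.

In case (ii) we finally condition in the same way on $F$. The set $Y\setminus F$ is a resonant chain with conditional probability at most $8b(L)p^{n-2}$. In both cases the total probability is at most
\[
C_*b(L)\,p^s\prod_k2^{|X_k|}\le C_*b(L)\,p^{N/2560}\prod_k\big(2p^{t_k/8}\big)^{|X_k|}.
\]

For a given tree with $N$ links, the sum of the last product over all choices of the $X_k$ is at most $\prod_k(1+2p^{t_k/8})^{N+1}\le2^{N+1}$. There are $2^{N+1}$ choices of $Y$. A tree is traced by a walk of length $2N$, so at most $b(L)b(3R)^{2N}\le b(L)b(R)^{6N}$ such trees meet $B$. Since $4b(R)^6p^{1/2560}\le4b(R)^{-2}\le\ee^{-1}$, summation over $N\ge n-1$ proves the assertion.
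\end{proof}

\begin{step}\label{s5}
If (i) and (ii) hold, there is a function $\chi$ as in theorem \ref{thm:msa}.
\end{step}

\begin{proof}
Active cells of $F$ have diameter at least $L$. By (i) they have $d_F$-distance at least $2$ from $B$. Again by (i), the geometric assumptions of step \ref{s1} hold, with $D=B$, at every free edge of $B(y,3L/4)$.

Let $x,x'\in B(y,L/2)$ be free and hard, let $g\in L^2(I_x)$ be a unit vector, and let $\Lambda'\in\{B,\Lambda\}$. We claim that $f=G_{\Lambda'}(z)g$ satisfies
\begin{equation}\label{eq:bdd}
\|f\|_{x'}\le2C_0 .
\end{equation}
Otherwise start at whichever of $x,x'$ has the larger amplitude, and iterate step \ref{s1} until $B(y,3L/4)$ is left. By (i) the thinned chain has at least $5n/2+1$ members. So at least $2n+1$ consecutive members lie in $B(y,3L/4)$. At most one of their blocks contains $x$. Hence $n$ consecutive members form a $(\Lambda',\{x\},2)$-resonant chain, contrary to (ii).

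Now let $x\in B(y,L/10)$, and consider $f=(G_\Lambda(z)-G_B(z))g$ on $B$. It lies in $\cD(B)$ and solves $(H-z)f=0$. By \eqref{eq:bdd} its amplitude is at most $4C_0$ on the free edges of $B(y,L/2)$. If $a(x)>0$, apply step \ref{s1} $n$ times, starting from $x$. By (i) we stay in $B(y,L/5)$. Therefore $\|f\|_x\le4C_0\theta^n\le C\ee^{-\gamma L}$. Together with \eqref{eq:bdd}, this proves both estimates of the theorem for all free hard edges in $B(y,L/10)$.

Let $\chi(v)=1$ exactly if $v$ is joined to an end of $y$ by a path without free hard edges. Then $\chi$ varies only on free hard edges. Take such a path, without self-intersections. Free edges are good, so the path has fewer than $R$ consecutive free edges. Thus successive non-free edges on it are at most $R$ apart, and they lie within $R$ of the same cell. It follows that $d_F(y,x)\le2$ for every edge $x$ at $v$. By (i) all these edges lie in $B(y,L/10)$, which completes the proof.
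\end{proof}

Since $b(L)^2\ee^{-n}\le C_*\ee^{-\gamma L}$, steps \ref{s4} and \ref{s5} prove theorem \ref{thm:msa}.

\section{Dynamical and spectral localization}\label{sec:loc}

Let $J_0=(\lambda_0-\delta_0/2,\lambda_0+\delta_0/2)$. Let $B$ be a ball of large radius $L$, and put $\kappa=\ee^{\gamma L/2}$. For $\im z>0$ let $\pi_z(\lambda)=\im z/|\lambda-z|^2$. For each test vector $w\in\bigcup_{e\in B}W_e$ we define
\[
\Phi_w(z)=\langle w,\ind_{[\lambda_0-1,\lambda_0+1]}(H_B)G_B(z)w\rangle,\qquad\Theta_w=\frac{\Phi_w-\ii}{\Phi_w+\ii}.
\]
The function $\Theta_w$ is a finite Blaschke product on the upper half plane, of degree at most $Cb(L)$. Differentiating its argument along the real axis gives
\begin{equation}\label{eq:arg}
\frac{\Phi_w'(\lambda)}{1+\Phi_w(\lambda)^2}=\sum_{\Theta_w(\zeta)=0}\pi_\zeta(\lambda),
\end{equation}
where zeros are counted with multiplicity. We set
\[
\tau_B(\lambda)=\pi_{\lambda_0+\ii}(\lambda)+\sum_w\sum_{\Theta_w(\zeta)=0}\pi_\zeta(\lambda).
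\]

\begin{defn}
A point $z$ \emph{represents} $\lambda\in J_0$ for $B$ if $\pi_z(\lambda)\ge\kappa\,\tau_B(\lambda)$.
\end{defn}

Since $\tau_B\ge\frac12$ on $J_0$, this implies $|z-\lambda|\le2/\kappa$, and so $|z-\lambda_0|\le\delta_0$. The next two lemmas show that about $\kappa$ points represent all energies, while the energies represented by one point carry spectral weight of order only $\kappa^{-2}$.

\begin{lem}\label{lem:list}
There is a set $\mathcal Z_B$ of at most $Cb(L)^4\kappa$ points $z$ with $\im z>0$ and $|z-\lambda_0|\le\delta_0$, depending measurably on the coupling constants in $B$, such that every $\lambda\in J_0$ is represented for $B$ by a point of $\mathcal Z_B$.
\end{lem}

\begin{proof}
The function $\tau_B$ is a sum of $N\le Cb(L)^2$ kernels $\pi_\zeta$. For each $\zeta$ map the half plane conformally onto the unit disc, sending $\zeta$ to $0$. Then $\pi_z/\pi_\zeta$ becomes the Poisson kernel $(1-|z|^2)/|\lambda-z|^2$ of the disc. For $M$ equally spaced points on the circle of radius $1-1/M$, the largest of these kernels is everywhere at least $M/(1+\pi)^2\ge M/18$. Take $M=\lceil18N\kappa\rceil$, collect the points for all $\zeta$, and discard those with $|z-\lambda_0|>\delta_0$.
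\end{proof}

\begin{lem}\label{lem:weight}
Let $B=B(y,L)\subset\Lambda$, and suppose that the event of theorem \ref{thm:msa} occurs at $z$. Let $\mathcal N$ be the span of the eigenfunctions of $H_\Lambda$ which are supported in $B$. Let $\Psi$ be an orthonormal family of eigenfunctions of $H_\Lambda$, orthogonal to $\mathcal N$, whose eigenvalues lie in $J_0$ and are represented by $z$ for $B$. Then
\[
\sum_{\psi\in\Psi}\|\psi\|_y^2\le Cb(L)^2\kappa^{-2}.
\]
\end{lem}

\begin{proof}
Let $X$ be the set of edges on which $\chi$ is not constant, and $W=\bigcup_{e\in X}W_e$. Let $\psi\in\Psi$ have the eigenvalue $\lambda$. For a Blaschke factor $\beta(z)=(z-\zeta)/(z-\bar\zeta)$ we have the following form of Julia's inequality:
\[
|\beta(z)-\beta(\lambda)|=\frac{2\im\zeta\,|z-\lambda|}{|z-\bar\zeta|\,|\lambda-\zeta|}\le\frac{4\pi_\zeta(\lambda)}{\pi_z(\lambda)} .
\]
It holds because $|\lambda-\zeta|\le|z-\lambda|+|z-\bar\zeta|$, and both summands are at least $\im z$. Hence $|\Theta_w(z)-\Theta_w(\lambda)|\le4/\kappa$.

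Let $w\in W$. The difference $\langle w,G_B(z)w\rangle-\Phi_w(z)$ has modulus at most $2$ and imaginary part at most $4\im z\le8/\kappa$. So $|\Phi_w(z)|\le C$, that is, $|1-\Theta_w(z)|\ge c$. For large $L$ it follows that $\Phi_w(\lambda)$ is finite and real, and that $|\Phi_w(z)-\Phi_w(\lambda)|\le C/\kappa$. With the second estimate of theorem \ref{thm:msa} we get
\begin{equation}\label{eq:im}
\im\langle w,G_\Lambda(z)w\rangle\le C/\kappa .
\end{equation}
Since $\Phi_w$ has no pole at $\lambda$, the vector $w$ is orthogonal to $\ker(H_B-\lambda)$. Let $G^\perp$ be the inverse of $H_B-\lambda$ on the orthogonal complement of this kernel, and zero on the kernel. By \eqref{eq:arg},
\begin{equation}\label{eq:red}
\|G^\perp w\|^2\le\Phi_w'(\lambda)+4\le C\tau_B(\lambda).
\end{equation}

By \eqref{eq:test} every $\phi\in\ker(H_B-\lambda)$ vanishes on $X$. So $\chi\phi\in\mathcal N$, and $\langle\phi,\chi\psi\rangle=\langle\chi\phi,\psi\rangle=0$. Consequently $\chi\psi=G^\perp[H,\chi]\psi$.

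For a unit vector $g\in L^2(I_y)$, the function $(H_B-\lambda)G^\perp g$ differs from $g$ by an element of the kernel, so it vanishes on $X$. Thus \eqref{eq:test} and \eqref{eq:red} give $\|G^\perp g\|_X^2\le Cb(L)\tau_B(\lambda)$. From $\langle g,\psi\rangle=\langle G^\perp g,[H,\chi]\psi\rangle$, \eqref{eq:comm} and \eqref{eq:test} we obtain
\[
\|\psi\|_y^2\le Cb(L)\tau_B(\lambda)\|\psi\|_X^2\le Cb(L)\kappa^{-1}\sum_{w\in W}\pi_z(\lambda)|\langle w,\psi\rangle|^2 .
\]
By the spectral theorem, the sum of $\pi_z(\lambda)|\langle w,\psi\rangle|^2$ over $\Psi$ is at most $\im\langle w,G_\Lambda(z)w\rangle$. Now apply \eqref{eq:im}.
\end{proof}

\begin{prop}\label{prop:corr}
For all $x,y\in E$ we have $\EE\,Q_{J_0}(x,y)\le C_*\ee^{-\gamma d(x,y)/9}$.
\end{prop}

\begin{proof}
Since $Q_{J_0}\le1$, we may assume that $L=\lfloor(d(x,y)-1)/2\rfloor$ is large. The balls $B_x=B(x,L)$ and $B_y=B(y,L)$ are disjoint. Let $\Lambda$ be a finite set containing both.

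Given the coupling constants outside $B_y$, the set $\mathcal Z_{B_x}$ is fixed. So with probability at least $1-C_*b(L)^4\kappa\ee^{-\gamma L}$ the event of theorem \ref{thm:msa} occurs for $B_y$ at all points of $\mathcal Z_{B_x}$, and likewise for $B_x$ at all points of $\mathcal Z_{B_y}$. Suppose that this is the case.

Let $J_y=\{\lambda\in J_0:\tau_{B_y}(\lambda)\le\tau_{B_x}(\lambda)\}$. A point which represents $\lambda\in J_y$ for $B_x$ also represents it for $B_y$. Let $\mathcal N$ be as in lemma \ref{lem:weight} for $B_y$, and choose an orthonormal eigenbasis of $H_\Lambda$ whose members lie in $\mathcal N$ or in $\mathcal N^\perp$. Those in $\mathcal N$ vanish on $x$. Those in $\mathcal N^\perp$ with eigenvalue in $J_y$ we sort according to a representing point in $\mathcal Z_{B_x}$. The two lemmas give
\[
\|\ind_x\varphi(H_\Lambda)\ind_y\|^2\le|\mathcal Z_{B_x}|\cdot Cb(L)^2\kappa^{-2}\le Cb(L)^6\kappa^{-1}\qquad\text{if }|\varphi|\le\ind_{J_y}.
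\]
On $J_0\setminus J_y$ we exchange $x$ and $y$. Altogether
\[
\EE\sup_{|\varphi|\le\ind_{J_0}}\|\ind_x\varphi(H_\Lambda)\ind_y\|\le C_*b(L)^4\ee^{-\gamma L/4}\le C_*\ee^{-\gamma d(x,y)/9}.
\]
The compactly supported functions form a core, so $H_\Lambda\oplus0\to H(\omega)$ in the strong resolvent sense as $\Lambda\uparrow E$. Hence $\|\ind_x\varphi(H(\omega))\ind_y\|\le\liminf\|\ind_x\varphi(H_\Lambda)\ind_y\|$ for $\varphi\in C_c(J_0)$. Fatou's lemma finishes the proof.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $H(\omega)$ be as in section \ref{sec:model}, let assumption \ref{ass} hold, and let $I$ be a bounded interval. There are $\delta,\beta>0$, depending only on $I$, $u$, $U$, $b$, $c_\pm$, $q_\pm$ and $\mu$, such that the following holds for
\[
J=\{\lambda\in\RR:\dist(\lambda,I\setminus\Sigma)<\delta\}.
\]
\begin{enumerate}
\item There is $C_J<\infty$ such that for all edges $x,y$
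\begin{equation}\label{eq:main}
\EE\sup_{|\varphi|\le\ind_J}\|\ind_x\varphi(H(\omega))\ind_y\|\le C_J\,\ee^{-\beta d(x,y)} .
\end{equation}
\item Almost surely the spectrum of $H(\omega)$ in $J$ is pure point. The corresponding subspace has an orthonormal basis of eigenfunctions $\psi$ with $\|\psi\|_x\le C_\psi\ee^{-\beta d(o,x)/2}$, where $o$ is a fixed edge.
\item In case (B), almost surely all eigenvalues in $J$ have finite multiplicity. So all their eigenfunctions decay in this way.
\end{enumerate}
In particular, for some $\delta,\beta>0$ these statements hold with $J=(-\infty,\sigma_1+\delta)$.
\end{thm}

\begin{proof}
1. Take $\delta=\delta_0/4$ and $\beta=\gamma/9$. These numbers do not depend on $\lambda_0$. The set $J$ is covered by finitely many intervals $J_0$ with centers $\lambda_0\in I\setminus\Sigma$, and proposition \ref{prop:corr} applies to each of them. For the last sentence of the theorem take $I=[\inf\sigma(H(q_-))-1,\sigma_1]$.

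2. Write $|y|=d(o,y)$ and $\ep=\beta/24$. By part 1 and subexponential growth, the sum of $\ee^{-\ep|y|+\beta d(x,y)/2}Q_J(x,y)$ over $x$ and $y$ has finite expectation. So almost surely
\begin{equation}\label{eq:sule}
Q_J(x,y)\le C_\omega\ee^{\ep|y|-\beta d(x,y)/2}\qquad\text{for all }x,y .
\end{equation}
For $g\in L^2(I_y)$, the orbit $\{\ee^{-\ii tH(\omega)}\ind_J(H(\omega))g:t\in\RR\}$ is relatively compact by \eqref{eq:sule} and \eqref{eq:der}. By the RAGE theorem it lies in the pure point subspace. Hence the spectrum in $J$ is pure point. Let $P_\lambda$ be the eigenprojection for $\lambda\in J$. The vectors $P_\lambda g$, with $g$ supported on one edge, span a dense subspace of its range, and they decay as claimed by \eqref{eq:sule}. Apply the Gram-Schmidt procedure to a countable total family of them.

3. Suppose that $P_\lambda$ has infinite rank. As $\ind_yP_\lambda$ has rank at most two, $\sum_y\|P_\lambda\ind_y\|^2=\infty$. So $\|P_\lambda\ind_y\|\ge\ee^{-\ep|y|}$ for infinitely many $y$. For these $y$, \eqref{eq:sule} provides a normalized eigenfunction with $\|\psi\|_x\le C_\omega\ee^{2\ep|y|-\beta d(x,y)/2}$. Cutting it off, we see that for large $|y|$ the operator $H_{B(y,|y|/3)}$ has an eigenvalue within $\ee^{-\ep|y|}$ of $\lambda$. A fixed decaying eigenfunction shows the same for $H_{B(o,|y|/3)}$.

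These two operators are independent. We use the Wegner estimate of \cite{GHV}, see also \cite[theorem 8.4]{Sch}: for $s\le\frac12$ and $\lambda$ in a bounded set, the expected number of eigenvalues of $H_\Lambda$ in $[\lambda-s,\lambda+s]$ is at most a constant times $|\Lambda|\sup_t\mu([t-s,t+s])$. It shows that the two operators have eigenvalues within $\ee^{-\ep|y|}$ of a common point of $J$ with probability $O(b(|y|)^2\ee^{-\alpha\ep|y|})$. This is summable over $y$, and the Borel-Cantelli lemma excludes infinite rank.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The choice $\varphi(\lambda)=\ee^{-\ii t\lambda}\ind_J(\lambda)$ in \eqref{eq:main} bounds the time evolution uniformly in $t$.
\item Every model of \cite[theorem 11.4]{Sch} satisfies both (A) and (B), so all three conclusions apply to it. As there, the localization interval may be very short.
\item The exponent $\frac12$ in (A) comes only from the thickness $\log b(R)$ of the shells in \eqref{eq:shell}. We do not know whether it is needed.
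\item For exponential growth, localization at the edges should not be expected in general: the weakly disordered discrete Anderson model on a regular tree has absolutely continuous spectrum there \cite{AW}. We do not prove the analogue for metric trees.
\end{enumerate}
\end{rem}

\section{Explanations and examples}\label{sec:ex}

We first describe the spectrum to which the theorem applies. Then we show that an atom at $q_-$ cannot be allowed.

\begin{exa}
In \cite[example 12.1]{Sch} a single Dirichlet edge produces an eigenvalue below the rest of the spectrum, and the localization interval obtained there contains at most this eigenvalue. Such a modification does not change $\Sigma$. By proposition \ref{prop:ess}, the interval $(-\infty,\sigma_1+\delta)$ almost surely contains infinitely many eigenvalues, counted with multiplicity, as soon as $q_-\in\supp\mu$.

Suppose that $\supp\mu=[q_-,q_+]$. The function $t\mapsto\inf\ess(H(t))$ is continuous and strictly increasing, so $\Sigma$ contains an interval starting at $\sigma_1$. Thus the theorem yields dense pure point spectrum. It also covers both edges of every gap of $\ess(H(\omega))=\Sigma$. For $\nu=1$ we have $\Sigma=\ess(H_0)+[q_-,q_+]$, so each gap of $\ess(H_0)$ longer than $q_+-q_-$ gives two such edges.
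\end{exa}

\begin{thm}\label{thm:atom}
Let $\mu$ have compact support and an atom at $q_-=\min\supp\mu$. There is a $\ZZ^2$-periodic quantum graph with $b(r)=O(r^2)$, $\nu=1$ and $\inf\sigma(H(q_-))=\sigma_1=q_-$, such that for every open set $J\ni q_-$
\[
\sup_{y\in E}\sum_{x\in E}d(x,y)^2\,\EE\,Q_J(x,y)=\infty .
\]
\end{thm}

\begin{proof}
Replace each bond of $\ZZ^2$ by $N$ parallel edges of length one. Call an edge open if $\omega_e=q_-$. Choose $N$ such that a bond carries an open edge with probability at least $\frac12$. Let $P_v$ be the projection onto the constant vectors and $L_v=0$.

The form of $H(\omega)-q_-$ is $\|f'\|^2+\sum_e(\omega_e-q_-)\|f\|_e^2$, on functions whose boundary values sum to zero at each vertex. Its kernel consists of those functions of this kind which are constant on each edge and vanish off the open edges. Orient all edges from the even to the odd vertices. Then the kernel is the space of square summable, divergence free flows on the open edges. For $H(q_-)$ it has infinite dimension, which gives $\inf\sigma(H(q_-))=\sigma_1=q_-$.

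Let $P$ be the projection onto the kernel of $H(\omega)-q_-$, and let $\phi_y$ be the image under $P$ of the indicator function of the edge $y$. Then $|\phi_y(x)|\le Q_J(x,y)$. Suppose that the supremum in the theorem is finite. Then almost surely all $\phi_y$ are summable, so their flux through the line $\{\frac12\}\times\RR$ is zero. Divide this line at height $\frac12$, and let $\mathcal F_\pm$ be the fluxes through the two halves. Then $\mathcal F_+(\phi_y)=-\mathcal F_-(\phi_y)$.

Let $n$ be large, and let $y$ lie in the annulus $[-3n,3n]^2\setminus(-n,n)^2$. For one of the two halves, all edges crossing it have distance at least $n/2$ from $y$. Hence
\[
|\mathcal F_+(\phi_y)|\le\sum_{d(x,y)\ge n/2}Q_J(x,y).
\]
By the Russo-Seymour-Welsh theorem \cite[section 11.7]{Gr}, with probability bounded below uniformly in $n$ the annulus contains an open circuit around the origin. The unit flow $\xi$ along this circuit satisfies $\xi=P\xi=\sum_y\xi(y)\phi_y$ and $|\mathcal F_+(\xi)|=1$. So that probability is at most a constant times
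\[
n^2\sup_y\sum_{d(x,y)\ge n/2}\EE\,Q_J(x,y).
\]
By periodicity the supremum involves only finitely many series. The expression therefore tends to zero as $n\to\infty$, a contradiction.
\end{proof}

For the graphs and boundary conditions of \cite{Sch} we have thus determined the admissible single site measures.

\begin{cor}
Let $\mu$ be a compactly supported probability measure and $q_-=\min\supp\mu$. The following are equivalent:
\begin{enumerate}
\item $\mu(\{q_-\})=0$.
\item For every graph of polynomial growth, all boundary conditions and every $\nu$ as in section \ref{sec:model}, there are $\delta,\beta>0$ such that \eqref{eq:main} holds with $J=(-\infty,\sigma_1+\delta)$.
\end{enumerate}
\end{cor}

\begin{proof}
If 1 holds, apply theorem \ref{thm:main} with any $q_+>\max\supp\mu$. If it does not, apply theorem \ref{thm:atom}.
\end{proof}

\appendix
\section{Choice of the parameters}\label{app}

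The parameters are chosen in the following order.
\begin{enumerate}
\item The numbers $h$ and $\eta$ are chosen from $\mu$, $q_\pm$ and $b(1)$. This fixes $c_0$, $m$, $C_0$, the constants $\ep$ and $C'$ in theorem \ref{thm:block}, and all constants $c$, $C$.
\item The scale $\ell$ is chosen next, with $R=10\ell$, $\theta=\ee^{-m\ell/2}$ and $p=b(R)^{-25000}$. We have used:
\begin{itemize}
\item $C\ee^{-m\ell}b(R)^{1/2}\le\theta/2$ in \eqref{eq:up};
\item $\max\{\theta,\ee^{-\ell}\}\le p$ and $C\theta\le1$ in lemma \ref{lem:init} and corollary \ref{cor:chain};
\item $C\theta^{\alpha/2}\le p$ in case (B) of theorem \ref{thm:block};
\item $Cb(R)^2<\theta^{-1}$ and $Cb(R)\exp(-c\ell/\log b(R))\le p$ in case (A) of theorem \ref{thm:block};
\item $R\ge C$ in step \ref{s2}, and $\prod_k(1+2p^{t_k/8})\le2$ in step \ref{s4}.
\end{itemize}
The second condition for case (A) holds for large $\ell$ because $(\log b(R))^2=o(\ell)$. All the others hold for large $\ell$ because $b(R)\to\infty$ and $\log b(R)=o(\ell)$.
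\item Finally $h'$ is chosen by \eqref{eq:hprime}, and $\delta_0=c_0h'^2$, $\gamma=1/(600R)$.
\end{enumerate}
None of these choices involves $\lambda_0$, $K$ or the boundary conditions. The set $K$ enters the estimates only through the factor $p^{-|K|}$ in step \ref{s4}.

\end{document}
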